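# A short proof of stability for multiwave imaging in an enclosure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acosta and Montalto proved that, under the geometric control condition, the initial pressure in an enclosure with an impedance wall is stably determined by partial boundary data. Their proof rests on the Bardos–Lebeau–Rauch theorem, and through it on the Melrose–Sjöstrand propagation theorem. We give a complete proof that uses neither. The analysis at the wall reduces to one multiplier identity, and the rays are constructed by Euler's polygon method.

## 1. The theorem and earlier work

Let $\Omega\subset\mathbb R^n$ be bounded, connected and smooth. Let the metric $\mathrm g$, the speed $c>0$ and the real potential $q$ be smooth near $\overline\Omega$. Let $\lambda\ge0$ be Lipschitz on $\partial\Omega$. We consider finite-energy solutions, for $t\ge 0$, of
$$\Box u:=(\partial_t^2-c^2\Delta_{\mathrm g}+q)u=0\ \text{ in }\Omega,\qquad \partial_\nu u+\lambda u_t=0\ \text{ on }\partial\Omega. \tag{1}$$
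Norms in $L^2(\Omega)$ use the measure $c^{-2}d\mathrm{Vol}_{\mathrm g}$, which makes $\Box$ formally symmetric.

Near $\partial\Omega$, take normal coordinates $(x,y)$ for $c^{-2}\mathrm g$, with $\Omega=\{x>0\}$. Put $z=(t,y)$, and let $\xi$ and $\zeta=(\tau,\eta)$ be dual to $x$ and $z$. The principal symbol of $\Box$ and its Hamilton field are
$$p=\xi^2-r(x,z,\zeta),\qquad H_p=2\xi\partial_x+r_x\partial_\xi-H_r,$$
where $r=\tau^2-|\eta|^2_{x,y}$ and $H_r$ acts only in $(z,\zeta)$.

A *generalized bicharacteristic* [11, Definition 24.3.7] is a curve in $\{p=0,\ \tau\neq0\}$, lying over $\overline\Omega$, with these properties:

1. Over $\Omega$, and at points with $x=r=0<r_x$, it is differentiable with derivative $H_p$.
2. At points with $x=r=0\ge r_x$, it is differentiable with derivative $H_p-r_x\partial_\xi$.
3. Boundary contacts with $r>0$ are isolated. There $\xi$ jumps from $-\sqrt r$ to $\sqrt r$, and the other coordinates are continuous.

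A boundary contact is *nondiffractive* if the integral curve of $H_p$ through it leaves $\overline\Omega$ at arbitrarily small positive or negative times. Fix $T>0$ and a nonempty open set $\Gamma\subset\partial\Omega$. The geometric control condition of [3], which [1, Assumption 3.1] adopts and states in words, is:

**(GCC)** Every generalized bicharacteristic along which $t$ runs through $(0,T)$ has a nondiffractive contact over $(0,T)\times\Gamma$.

**Theorem 1.** *Assume (GCC) and $\{\lambda>0\}\subset\Gamma$.*

*(a) There is a constant $C$ such that every finite-energy solution of (1) satisfies*
$$\|u(0)\|_{L^2(\Omega)}\le C\|u\|_{L^2((0,T)\times\Gamma)}.$$

*(b) If also $\Gamma=\{\lambda>0\}$ and $q\ge0$, there is $\kappa<1$ such that every such solution satisfies $E(T)\le\kappa E(0)$, where*
$$E=\int_\Omega\big(|\nabla u|_{\mathrm g}^2+c^{-2}q|u|^2+c^{-2}|u_t|^2\big)\,d\mathrm{Vol}_{\mathrm g}.$$

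Part (a) with $u_t(0)=0$ is the main uniqueness and stability theorem [1, Theorem 4.2]. Part (b) gives the Neumann series of [1, Theorem 6.1]; see §4.3. We do not enlarge $T$ or $\Gamma$, and we allow contacts of infinite order.

### Earlier proofs

The proof in [1] is a short duality argument from the exact controllability theorem of Bardos, Lebeau and Rauch [3]. That theorem contains the whole difficulty. Its proof uses the Melrose–Sjöstrand theory [13] and a further lemma at nondiffractive points. The related imaging papers [14, 15] also draw on [3].

The other established route uses defect measures. For Dirichlet conditions it is due to Gérard–Leichtnam [10] and Burq–Gérard [6]. Burq, Dehman and Le Rousseau [5] extend it to $C^1$ metrics, deriving a transport equation in one paper and constructing the rays in a second.

In (1), the uniform Lopatinskii condition fails where $\lambda=0$, so the boundary traces need not be bounded at the natural scale. Cornilleau and Robbiano [9], who study interior damping with finite-order contacts, handle diffractive Neumann points by separate trace estimates in the manner of Tataru [16]. Ben Said [4] treats a related boundary condition at frequencies where the Lopatinskii condition holds.

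### What is new

The contribution is the proof, which makes three simplifications.

* One identity, with multiplier $\tanh(x/\ell)$, gives the trace bound, shows that no energy stays at diffractive points, and shows that the force exerted by the wall is nonnegative. We need no boundary parametrix, no defect measures for the traces, and no splitting of the traces into elliptic, hyperbolic and glancing parts.
* Reflection is treated as motion along a second smooth vector field. A single Euler scheme then constructs the ray without distinguishing types of contact.
* A resolvent substitution gives (a) and (b) from the same finite-energy estimate, without control operators or negative Sobolev spaces.

Several ingredients are borrowed. The use of defect measures follows [10, 6, 5], the dyadic reduction follows Lebeau [12], and the compactness–uniqueness argument follows [3]. The multiplier is of Rellich–Morawetz type. Christianson and Toth [7] used frequency-dependent multipliers of this kind for Neumann eigenfunctions, and the trace exponent $1/3$ is Tataru's [16]. Polygonal approximation of rays appears in [5]; our choice of steps is the "proximal aiming" of [8].

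Besides elementary functional analysis and the well-posedness of (1), we quote only basic semiclassical analysis in $\mathbb R^d$ without boundary [17, Chapters 4–5] and elliptic unique continuation [2]. The statements are recalled where they are used.

## 2. A transport identity

Fix a function $\omega\ge0$ on $\partial\Omega$, Hölder continuous of exponent $1/2$, with
$$\{\omega>0\}=\Gamma,\qquad \lambda\le\omega^2.$$
For (a), take $\omega=\sqrt{\lambda+d}$, where $d\ge0$ is Lipschitz and $\{d>0\}=\Gamma$. For (b), take $\omega=\sqrt\lambda$. Write $\|\cdot\|_\partial$ for the norm of $L^2(\mathbb R\times\partial\Omega)$, and put $D=-i\partial$.

Call $u\in H^1(\mathbb R\times\Omega)$ an *$h$-wave* if:

* its time frequencies lie in $\{1/2\le|h\tau|\le2\}$;
* $\Box u\in L^2$;
* $h\partial_\nu u=\omega G$ in the sense of Green's formula, with $G\in L^2(\mathbb R\times\partial\Omega)$.

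**Proposition 2.** *Assume (GCC). Let $u=u_h$ be a sequence of $h$-waves, with $h\to0$, such that*
$$\|u\|+\|h\nabla u\|=O(1),\qquad \|G\|_\partial+\|\omega u\|_\partial\to0,\qquad \|\theta h\Box u\|\to0$$
*for every real $\theta\in C_c^\infty(0,T)$. Then $\|\theta u\|\to0$ for every such $\theta$.*

The proof occupies this section and the next. Underlining denotes extension by zero.

After passing to a subsequence, $\underline u$ has a defect measure. This is a finite measure $\mu\ge0$ such that the semiclassical Weyl quantization satisfies $(a^w\underline u,\underline u)\to\int a\,d\mu$ for all $a\in C_c^\infty(T^*\mathbb R^{1+n})$. We restrict $\mu$ to $0<t<T$. It is supported over $\overline\Omega$ and in $1/2\le|\tau|\le2$. Over the interior, $p=0$ on its support, and $\int H_pa\,d\mu=0$ for test functions supported there [17, Theorems 5.2–5.4]. We will show that $\mu=0$.

### 2.1. Boundary charts

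In a boundary chart, multiply $u$ by the square root of the density, and keep the name $u$. Then $h^2\Box$ becomes
$$P=-h^2\partial_x^2-R(x),$$
where $R(x)$ is a symmetric semiclassical differential operator in $z$ with principal symbol $r$.

Primes denote $\partial_x$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for $L^2(dz)$ at fixed $x$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for $L^2(dx\,dz)$ on $x>0$. The trace inequality and the boundary condition give
$$|u(0)|=O(h^{-1/2}),\qquad hu'(0)=\omega G+O(h^{1/2}),$$
where $G$ has absorbed a smooth factor.

Let $\mathcal T$ be the space of real smooth functions $b(x,z,\zeta)$ with compact support over the half-chart $\{x\ge0,\ 0<t<T\}$. The support may meet $x=0$. Define the symmetric operator
$$\operatorname{Op}(b)=\chi\,b^w(x,z,hD_z)\,\chi,$$
where the real cutoff $\chi(z)$ equals one near $\operatorname{supp}b$. We use the following standard facts, which hold in operator norm on $L^2(dz)$, uniformly in $x$:
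$$\operatorname{Op}(b)=O(1),\qquad \operatorname{Op}(a)\operatorname{Op}(b)=\operatorname{Op}(ab)+O(h),$$
$$R\operatorname{Op}(b)=\operatorname{Op}(rb)+O(h),\qquad \tfrac ih[R,\operatorname{Op}(b)]=\operatorname{Op}(H_rb)+O(h).$$
The same holds for $R'$, with symbol $r_x$. Both $\operatorname{Op}(b)$ and $R\operatorname{Op}(b)$ are $O(h^\infty)$ on functions supported away from the $z$-support of $b$.

The kernel of $\operatorname{Op}(b)$ is $O\big(h^{-n}(1+|z-\tilde z|/h)^{-n-1}\big)$. Schur's test therefore gives $[\omega,\operatorname{Op}(b)]=O(h^{1/2})$.

For $a_0,a_1\in\mathcal T$, put $\operatorname{Op}(a_0+a_1\xi)=\operatorname{Op}(a_0)+\operatorname{Op}(a_1)hD_x$. Given $b\in\mathcal T$, set
$$v=\operatorname{Op}(b)u,\qquad F=h^{-1}Pv.$$
Commuting $\operatorname{Op}(b)$ with $P$, $\partial_x$ and $\omega$ gives, in $L^2$,
$$F=-i\operatorname{Op}(H_pb)u+o(1),\qquad hv'=i\operatorname{Op}(\xi b)u+o(1), \tag{2}$$
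$$hv'(0)=\omega\operatorname{Op}(b)G+O(h^{1/2})=o(1),\qquad \omega v(0)=O(1). \tag{3}$$
Thus $v$, $hv'$, $F$, $Rv$, $R'v$ and $h^2v''=-Rv-hF$ are bounded in $L^2$. Since $\operatorname{Op}(b)$ is smoothing in $z$, the integrations by parts below are legitimate.

### 2.2. The multiplier identity

Put $S=|hv'|^2+\langle Rv,v\rangle$ and $Y=h^2\operatorname{Re}\langle v',v\rangle$. The equation $h^2v''=-Rv-hF$ gives
$$S'=\langle R'v,v\rangle-2\operatorname{Re}\langle F,hv'\rangle,\qquad S+Y'=2|hv'|^2-h\operatorname{Re}\langle F,v\rangle.$$
For a real smooth function $f(x)$, integrating $(fS+f'Y)'$ yields
$$
\begin{aligned}
&\int_0^\infty\big(2f'|hv'|^2+f\langle R'v,v\rangle+f''Y\big)\,dx\\
&\qquad=\operatorname{Re}(F,\,2fhv'+hf'v)-f(0)S(0)-f'(0)Y(0).
\end{aligned}\tag{4}
$$

**Lemma 3.** *We have $|v(0)|=O(h^{-1/3})$. If $r_x>2\delta>0$ on $\operatorname{supp}b$, then*
$$\|v\|^2\le C_\delta\|F\|\,\|hv'\|+o(1), \tag{5}$$
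*where $C_\delta$ depends only on $\delta$.*

*Proof.* For the first assertion, take $\delta=1$. Set
$$\ell^3=h^2/\delta,\qquad f=\tanh(x/\ell),\qquad M=\int_0^\infty\big(f'|hv'|^2+f|v|^2\big)dx.$$
We have $f\gtrsim1$ on $[\ell,\infty)$ and $f'\gtrsim1/\ell$ on $[0,2\ell]$. Hence, for $0\le x\le\ell$,
$$\ell|v(x)|^2\le2\int_\ell^{2\ell}|v|^2+4\ell^2\int_0^{2\ell}|v'|^2\le C_\delta M.$$
It follows that
$$\ell|v(0)|^2+\|v\|^2\le C_\delta M. \tag{6}$$

Now estimate the terms of (4). Since $f''=-2ff'/\ell$, $0\le f\le1$ and $0\le f'\le1/\ell$,
$$|f''Y|\le\frac{2h}{\ell}ff'|hv'|\,|v|\le f'|hv'|^2+\delta f|v|^2.$$
Also $f(0)=0$ and $hf'=O(h^{1/3})$. By (3) and (6),
$$|f'(0)Y(0)|\le\delta^{1/2}|hv'(0)|\,\ell^{1/2}|v(0)|=o(1)M^{1/2}.$$
So (4) implies
$$\int_0^\infty\big(f'|hv'|^2+f\langle(R'-\delta)v,v\rangle\big)dx\le2\|F\|\,\|hv'\|+o(1)(1+M^{1/2}). \tag{7}$$
The left side equals $M+O(1)$. Thus $M=O(1)$, and (6) gives the trace bound.

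If $r_x>2\delta$ on $\operatorname{supp}b$, then $b\sqrt{r_x-2\delta}\in\mathcal T$, and
$$\langle(R'-2\delta)v,v\rangle=\big|\operatorname{Op}\big(b\sqrt{r_x-2\delta}\big)u\big|^2+O(h)|u|^2.$$
The left side of (7) is then at least $\min(1,\delta)M-O(h)$. Together with (6), this proves (5). ∎

### 2.3. Passing to the limit

**Lemma 4.** *The measure $\mu$ is supported in $\{p=0\}$, and $\|\theta u\|^2\to\int\theta^2d\mu$. For $a,\tilde a\in\mathcal T+\xi\mathcal T$,*
$$(\operatorname{Op}(a)u,\operatorname{Op}(\tilde a)u)\to\int a\tilde a\,d\mu. \tag{8}$$

*Proof.* Let $\widehat w(\xi)=(2\pi h)^{-1/2}\int_0^\infty e^{-ix\xi/h}w\,dx$. Integration by parts gives
$$\xi\widehat w=\widehat{hD_xw}-i(h/2\pi)^{1/2}w(0). \tag{9}$$
If $w$ and $hw'$ are bounded in $L^2$, so is $h^{1/2}w(0)$. Therefore
$$\int_{|\xi|>A}|\widehat w|^2d\xi\le C/A\qquad(A\ge1). \tag{10}$$
Apply this to cutoffs of $u$. The remaining frequencies are controlled by the bounds on $hD_zu$ and, in the interior, on $h\nabla u$. Thus no mass escapes to infinite frequency, and $\|\theta u\|^2\to\int\theta^2d\mu$.

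For $w=v$ and $w=hD_xv$, the last term of (9) tends to zero, by Lemma 3 and (3). So for real $\varphi\in C_c^\infty(\mathbb R)$ and $j=0,1,2$,
$$\varphi(hD_x)\,\underline{(hD_x)^jv}=\big(\varphi(\xi)\xi^jb\big)^w\underline u+o(1),$$
where $b$ is extended smoothly to $x<0$.

Since $(hD_x)^2v=\operatorname{Op}(rb)u+o(1)$, this gives $\int(\varphi bp)^2d\mu=0$. Hence $p=0$ on $\operatorname{supp}\mu$, and this support is bounded. Finally, take $j=0,1$ and $0\le\varphi\le1$ with $\varphi=1$ on $[-A,A]$. Letting $h\to0$ and then $A\to\infty$, we obtain (8) from (10). ∎

Let $N=\partial_\xi$. This vector field translates each cotangent fibre in the direction $dx$, so it does not depend on the boundary chart.

**Lemma 5.** *There is a Radon measure $\sigma\ge0$, with bounded support lying over $(0,T)\times(\partial\Omega\setminus\Gamma)$, such that*
$$\int H_pa\,d\mu+\int Na\,d\sigma=0 \tag{11}$$
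*for every $a\in C_c^\infty(T^*((0,T)\times\mathbb R^n))$.*

*Proof.* We first work in a boundary chart.

**Step 1: two conservation laws.** Integration by parts, (3) and Lemma 3 give
$$\operatorname{Im}(F,v)=\operatorname{Im}\langle hv'(0),v(0)\rangle=\operatorname{Im}\langle\operatorname{Op}(b)G,\omega v(0)\rangle+O(h^{1/6})\to0.$$
By (2) and (8), this says that $\int H_p(b^2)d\mu=0$.

Next use (4) with $f$ independent of $h$. The terms containing $Y$ or $hf'v$ tend to zero. If $\operatorname{supp}b\cap\{x=0\}$ lies over $\Gamma$, then $S(0)\to0$, by (3) and because $u(0)\to0$ locally on $\Gamma$. In that case, or if $f(0)=0$, the limit of (4) is
$$0=\int\big(2f'\xi^2b^2+fr_xb^2+2f\xi bH_pb\big)d\mu=\int H_p(f\xi b^2)\,d\mu.$$

Every $a\in\mathcal T$ satisfies $4a=(a+\chi)^2-(a-\chi)^2$, where $\chi\in\mathcal T$ equals one on $\operatorname{supp}a$ and is supported close to it. Hence
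$$\int H_pa\,d\mu=0,\qquad \int H_p(f\xi a)\,d\mu=0. \tag{12}$$
The first identity holds for all $a\in\mathcal T$. The second holds if $f(0)=0$, or if $\operatorname{supp}a\cap\{x=0\}$ lies over $\Gamma$.

**Step 2: $\mu\{\xi=0,\ r_x>0\}=0$.** Suppose $r_x>2\delta$ on $\operatorname{supp}b$. Put $b_\varepsilon=b\,\varphi(r/\varepsilon)$, where $\varphi\in C_c^\infty(-1,1)$ and $\varphi(0)=1$. On $\operatorname{supp}\mu$ we have $r=\xi^2$ and $H_pr=2\xi r_x$, so
$$|H_pb_\varepsilon|\le C\varepsilon^{-1/2},\qquad |\xi b_\varepsilon|\le C\varepsilon^{1/2}\mathbf 1_{\{0<\xi^2<\varepsilon\}}.$$
Apply (5) to $b_\varepsilon$ and let $h\to0$. This gives
$$\int_{\xi=0}b^2d\mu\le C_\delta\|H_pb_\varepsilon\|_{L^2(\mu)}\|\xi b_\varepsilon\|_{L^2(\mu)}\le C\mu\{0<\xi^2<\varepsilon\}^{1/2}.$$
The right side tends to zero with $\varepsilon$.

**Step 3: the force of the wall is nonnegative.** Let $0\le a\in\mathcal T$, and take $f=\tanh(x/\varepsilon)$ in (12):
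$$\int fH_p(\xi a)\,d\mu=-2\int f'\xi^2a\,d\mu\le-\frac2\varepsilon\int_{x=0}\xi^2a\,d\mu.$$
The left side stays bounded as $\varepsilon\to0$. We conclude that $\xi=0$ $\mu$-almost everywhere on $\{x=0\}$, and that $\int_{x>0}H_p(\xi a)\,d\mu\le0$. On $\{x=0\}$, Step 2 now gives $H_p(\xi a)=r_xa\le0$ almost everywhere.

Thus $a\mapsto-\int H_p(\xi a)\,d\mu$ is a positive functional on $\mathcal T$, and hence a Radon measure $\beta\ge0$. By (12) with $f=1$, and by the support properties of $\mu$, it is supported in
$$\{x=0,\quad y\notin\Gamma,\quad r\ge0,\quad 1/2\le|\tau|\le2\}.$$

**Step 4: general test functions.** Define $\sigma$ by
$$\int a\,d\sigma=\int\frac12\int_{-1}^1a\big|_{\xi=s\sqrt r}\;ds\,d\beta.$$
Let $a$ be a polynomial in $\xi$ with coefficients in $\mathcal T$. Divide by $p$ to write $a=a_0+a_1\xi+\tilde a p$, with $a_0,a_1\in\mathcal T$. Where $r\ge0$,
$$a_1=\frac12\int_{-1}^1(Na)\big|_{\xi=s\sqrt r}\,ds.$$
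Moreover, $H_p(\tilde ap)=pH_p\tilde a$ vanishes on $\operatorname{supp}\mu$. By (12),
$$\int H_pa\,d\mu=-\int a_1\,d\beta=-\int Na\,d\sigma.$$
Both measures have bounded support, so polynomial approximation in $\xi$, in the $C^1$ norm, extends this to all test functions in the chart.

Finally, use a partition of unity $\chi_j$ on $\overline\Omega$, with $\sigma_j=0$ for the interior piece. Since $N\chi_j=0$, the measure $\sigma=\sum\chi_j\sigma_j$ satisfies (11). ∎

## 3. From the transport identity to a ray

Suppose $\mu\ne0$. We construct a generalized bicharacteristic that violates (GCC).

**Step 1: choosing a direction.** Let $K$ be the closure of $\operatorname{supp}\mu\cup\operatorname{supp}\sigma$ in the Euclidean space $\mathbb R^{2n+2}$. It is compact. At a point $w\in K$ with $0<t<T$, call $H_p(w)$ *admissible* if $w\in\operatorname{supp}\mu$, and call $N(w)$ admissible if $w\in\operatorname{supp}\sigma$. Where $t\in\{0,T\}$, call the zero vector admissible.

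Let $Z$ be any point, and let $w\in K$ be nearest to it. We claim that, for either sign, some admissible vector $X$ at $w$ satisfies
$$\pm X\cdot(Z-w)\le0. \tag{13}$$
We may assume $0<t(w)<T$. Put $\Phi=|\cdot-Z|^2+|\cdot-w|^2$. Then
$$\nabla\Phi(w)=2(w-Z),\qquad \Phi\ge\Phi(w)+|\cdot-w|^2\quad\text{on }K.$$
If (13) fails, the derivatives of $\Phi$ along the admissible vectors at $w$ are nonzero and have the same sign.

Take $a=\Psi(\Phi)$, where $\Psi$ is smooth, $\Psi'<0$ below $\Phi(w)+\varepsilon^2$, and $\Psi=0$ from there on. On $K$, both $a$ and $\nabla a$ vanish outside the $\varepsilon$-ball about $w$. We may therefore cut off $a$ outside a larger ball and use it in (11). For small $\varepsilon$, the two integrals have the same weak sign and at least one is nonzero. This contradiction proves (13).

**Step 2: Euler polygons.** Start at $Z_0\in\operatorname{supp}\mu$. Step forwards and backwards by $Z_{j\pm1}=Z_j\pm\delta X$, choosing $X$ by (13) at a point of $K$ nearest to $Z_j$. Each step satisfies
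$$\operatorname{dist}(Z_{j\pm1},K)^2\le\operatorname{dist}(Z_j,K)^2+C\delta^2.$$
The polygons $j\delta\mapsto Z_j$ are uniformly Lipschitz. On bounded parameter intervals they stay within $O(\sqrt\delta)$ of $K$.

Along a sequence $\delta\to0$, they converge locally uniformly to a curve $Z(\vartheta)$ in $K$. We may also assume that the indicator functions of the $H_p$-steps converge weak-* to a function $\alpha$ with values in $[0,1]$. Let $J$ be the largest interval about $0$ on which $0<t<T$. Since $H_p$ and $N$ are continuous,
$$\dot Z=\alpha H_p(Z)+(1-\alpha)N(Z)\quad\text{almost everywhere on }J. \tag{14}$$
Up to null sets, $\alpha=0$ where $Z\notin\operatorname{supp}\mu$, and $\alpha=1$ where $Z\notin\operatorname{supp}\sigma$.

Along this curve $\tau\neq0$ is constant and $\dot t=-2\tau\alpha$. Hence $\int_J\alpha<\infty$. The function $\xi$, multiplied by a cutoff in $x$ equal to one near the wall, is bounded on $K$. Its derivative along $Z$ is $1-\alpha+O(\alpha)$, so $\int_J(1-\alpha)<\infty$ too. Thus $J$ is bounded, and the monotone function $t$ runs through all of $(0,T)$.

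Reparametrize by $s=\int_0^\vartheta\alpha$, which is an affine function of $t$. Intervals on which $s$ is constant become jumps in $\xi$. We obtain a right-continuous curve $\rho(s)$ of bounded variation, lying over $\overline\Omega$, with
$$d\rho=H_p(\rho)\,ds+N\,dm,\qquad p(\rho)=0. \tag{15}$$
Here $m\ge0$ is the image under $s$ of the measure $(1-\alpha)d\vartheta$. The equality $p(\rho)=0$ holds because $\rho(s)\in\operatorname{supp}\mu$ for almost every $s$. The measure $m$ is supported in the set where $\rho$ lies over $\partial\Omega\setminus\Gamma$.

**Step 3: $\rho$ is a generalized bicharacteristic.** Over $\Omega$ this is clear. Near a contact, which we place at $s=0$, equation (15) reads
$$x\ge0,\qquad \dot x=2\xi,\qquad d\xi=r_x\,ds+dm,\qquad (\dot z,\dot\zeta)=-H_r,\qquad \xi^2=r.$$
In particular, $(z,\zeta)$ is $C^1$.

If $r>0$ at the contact, then $x\ge0$ forces $\xi(0^\pm)=\pm\sqrt r$. This is an isolated reflection.

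If $r=0$, then $\xi$ is continuous and zero at $s=0$. Hence $\dot x(0)=0$ and $m(\{0\})=0$. There are three possibilities at the contact.

* If $r_x>0$, then $x$ is strictly convex near $0$. The contact is isolated, so $m=0$ nearby and $\dot\rho=H_p$.
* If $r_x=0$, use $\xi(s)^2=\int_0^s2\xi r_x$. It gives $\sup_{|s|\le\varepsilon}|\xi|\le2\varepsilon\sup_{|s|\le\varepsilon}|r_x|=o(\varepsilon)$. So $\dot\xi(0)=0$.
* If $r_x<0$, put $e=r(0,z,\zeta)$. Near $0$ we have $e\ge\xi^2+c_0x$ for some $c_0>0$, and $\dot e=-H_{r-e}e=O(x)=O(e)$. Gronwall's lemma gives $e=0$, so $x=\xi=0$ near $0$.

These are the rules stated in §1.

**Step 4: the contradiction.** Since $\Gamma$ is open, $m$ vanishes near every contact with $\Gamma$. Near such a contact, $\rho$ is an integral curve of $H_p$ that stays over $\overline\Omega$. So $\rho$ has no nondiffractive contact with $\Gamma$, contrary to (GCC).

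Thus every defect measure of the sequence vanishes on $0<t<T$. Proposition 2 follows from Lemma 4. ∎

## 4. Proof of Theorem 1

Let $\mathcal H=H^1(\Omega)\times L^2(\Omega)$, with complex scalars. By the Lax–Milgram and Lumer–Phillips theorems, (1) defines a $C_0$-semigroup $e^{tL}$ on $\mathcal H$. From now on, $v$ denotes the solution with initial data $V\in\mathcal H$. Put $Q=(0,T)\times\Omega$ and $\Sigma_t=(0,t)\times\partial\Omega$. These subscripts indicate $L^2$ norms.

### 4.1. An estimate with a compact remainder

Fix $k\in\mathbb R$. We claim that there are $T'<T$ and $C$ such that
$$\|V\|_{\mathcal H}\le C\big(\|\omega(v_t-kv)\|_{\Sigma_{T'}}+\|v\|_Q\big). \tag{16}$$
Here $\omega v_t$ means the distribution $\partial_t(\omega v|_{\partial\Omega})$. Its norm is infinite if it is not in $L^2$, so we may assume that it is in $L^2$.

Fix a nonzero $\theta\in C_c^\infty(0,T)$ with $0\le\theta\le1$, and let $\varepsilon>0$. There are $\psi\in C_c^\infty(0,T)$, $C_\varepsilon$ and $h_0$ such that every $h$-wave with $h\le h_0$ satisfies
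$$\|\theta u\|^2\le\varepsilon\big(\|u\|^2+\|h\nabla u\|^2\big)+C_\varepsilon\big(\|\psi h\Box u\|^2+\|G\|_\partial^2+\|\omega u\|_\partial^2\big). \tag{17}$$
Otherwise, take normalized counterexamples with $C_\varepsilon=j$, $h\le1/j$ and $\psi=1$ on $[1/j,T-1/j]$. As $j\to\infty$ they contradict Proposition 2.

Choose $T'<T$ and $\chi\in C_c^\infty(0,T')$, with $0\le\chi\le1$ and $\chi=1$ near the supports of $\theta$ and $\psi$. Put
$$W=\chi v,\qquad \mathcal R=\|\omega v_t\|_{\Sigma_{T'}}^2+\|v\|_{\Sigma_T}^2+\|v\|_Q^2.$$
Then $\Box W=2\chi'v_t+\chi''v$ vanishes on $\operatorname{supp}\psi$. Since $\lambda\le\omega^2$, we also have $\partial_\nu W=\omega G_0$ with $|G_0|\le\chi|\omega v_t|$.

Take a real smooth $\phi$ supported in $1/2\le|\tau|\le2$, with $\sum_{h\in2^{\mathbb Z}}\phi(h\tau)^2=1$ for $\tau\ne0$. Put $\tilde\phi(\tau)=i\tau\phi(\tau)$. The function
$$u_h=\phi(hD_t)W_t=h^{-1}\tilde\phi(hD_t)W$$
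is an $h$-wave, with $G=\tilde\phi(hD_t)G_0$. The commutators $[\psi,\tilde\phi(hD_t)]$ and $[\theta,\phi(hD_t)]$ are $O(h)$ on $L^2$, so
$$\|\psi h\Box u_h\|+\|\phi(hD_t)(\theta v_t)-\theta u_h\|\le C_\varepsilon h\|V\|_{\mathcal H}.$$
Sum (17) over dyadic $h\le h_0$ and use Plancherel's theorem:
$$\sum_{h\le h_0}\|\phi(hD_t)(\theta v_t)\|^2\le(C\varepsilon+C_\varepsilon h_0^2)\|V\|_{\mathcal H}^2+C_\varepsilon\mathcal R.$$
Here $C$ is independent of $\varepsilon$, and we may decrease $h_0$ until $C_\varepsilon h_0^2\le\varepsilon$. The terms with $h>h_0$ sum to at most $C_{h_0}\|v\|_Q^2$, because $\theta v_t=\partial_t(\theta v)-\theta'v$. Therefore
$$\|\theta v_t\|_Q^2\le C\varepsilon\|V\|_{\mathcal H}^2+C'_\varepsilon\mathcal R. \tag{18}$$

Testing (1) against $\theta^2\bar v$ gives
$$\|\theta\nabla v\|_Q^2\le C\big(\|\theta v_t\|_Q^2+\mathcal R\big).$$
The energy identity and Gronwall's lemma give, for $t\le T'$,
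$$\|V\|_{\mathcal H}^2\le C\big(\|e^{tL}V\|_{\mathcal H}^2+\|\sqrt\lambda\,v_t\|_{\Sigma_t}^2\big).$$
Integrating against $\theta^2dt$, we get $\|V\|_{\mathcal H}^2\le C(\|\theta v_t\|_Q^2+\mathcal R)$, with $C$ independent of $\varepsilon$. Now (18), with $\varepsilon$ small, gives $\|V\|_{\mathcal H}^2\le C\mathcal R$. The trace inequality $\|v\|_{\Sigma_T}^2\le C\|v\|_Q\|V\|_{\mathcal H}$ turns this into (16).

### 4.2. Removing the remainder

Consider the closed subspace
$$\mathcal N=\{V\in\mathcal H:\ \omega(v_t-kv)=0\text{ on }\Sigma_T\}.$$
The map $V\mapsto v\in L^2(Q)$ is compact, so (16) shows that $\mathcal N$ is finite-dimensional.

Let $V\in\mathcal N$ and $0<s<T-T'$. The solution with data $(e^{sL}V-V)/s$ makes the boundary term in (16) vanish, and it converges to $v_t$ in $L^2(Q)$ as $s\to0$. By (16), these data are Cauchy in $\mathcal H$. Thus $V\in D(L)$. Since $LV$ generates $v_t$, we have $LV\in\mathcal N$.

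The space $(L-k)\mathcal N$ is therefore finite-dimensional and $L$-invariant, and its solutions vanish on $(0,T)\times\Gamma$. If it were nonzero, it would contain an eigenvector of $L$. This would give a solution $e^{\gamma t}\varphi$, with $0\neq\varphi\in H^1(\Omega)$ and
$$(c^2\Delta_{\mathrm g}-q-\gamma^2)\varphi=0,\qquad \varphi=\partial_\nu\varphi=0\ \text{ on }\Gamma.$$
Extend $\varphi$ by zero across a small piece of $\Gamma$. The extension solves the same equation in a connected open set and vanishes on an open subset. For second-order elliptic equations with smooth coefficients and real principal part, such a solution is zero [2]. Hence $\mathcal N\subset\ker(L-k)$.

We conclude that
$$\operatorname{dist}_{\mathcal H}\big(V,\ker(L-k)\big)\le\operatorname{dist}_{\mathcal H}(V,\mathcal N)\le C\|\omega(v_t-kv)\|_{\Sigma_T}. \tag{19}$$
Indeed, if the last inequality failed, there would be unit vectors $V_j\perp\mathcal N$ whose boundary terms tend to zero. By compactness and (16), a subsequence would converge to a unit vector in $\mathcal N\cap\mathcal N^\perp$.

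### 4.3. Conclusion

**Proof of (a).** Choose a real $k$ in the resolvent set of $L$. Given a finite-energy solution $u$, put
$$V=(L-k)^{-1}(u(0),u_t(0)).$$
Then $u=v_t-kv$. Since $\ker(L-k)=0$, estimate (19) gives
$$\|u(0)\|_{L^2(\Omega)}\le C\|V\|_{\mathcal H}\le C\|\omega u\|_{\Sigma_T}\le C\|u\|_{L^2((0,T)\times\Gamma)}.$$

**Proof of (b).** Take $k=0$ and $\omega=\sqrt\lambda$. Since $q\ge0$, the quantity $E^{1/2}$ is a continuous seminorm on $\mathcal H$. It vanishes on $\ker L$ by Green's formula. Estimate (19) and the energy identity give, for some $C>1$,
$$E(0)\le2C\|\sqrt\lambda\,u_t\|_{\Sigma_T}^2=C\big(E(0)-E(T)\big).$$
Take $\kappa=1-1/C$. ∎

**Consequences for imaging.** Let $\Lambda u_0=u|_{(0,T)\times\Gamma}$, where $u$ has initial data $(u_0,0)$. Part (a) says that $\Lambda$ is injective and has an $L^2$-bounded left inverse. Applying (19) directly to $(u_0,0)$, with $k$ as in (a), also gives $\|u_0\|_{H^1}\le C\|\Lambda u_0\|_{H^1}$, which is [1, Remark 4.3].

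The back-projection $A$ of [1, §6] has error $(I-A\Lambda)u_0=w(0)$, where $w$ solves the Neumann problem and has the same Cauchy data as $u$ at time $T$. The Neumann flow conserves $E$. Under the hypotheses of (b), the operator $I-A\Lambda$ therefore has norm at most $\sqrt\kappa$ in the energy norm, taken modulo constants when $q\equiv0$. Hence
$$u_0=\sum_{j\ge0}(I-A\Lambda)^jA\Lambda u_0$$
in that norm, which is [1, Theorem 6.1].
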